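\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cyc}{\sum_{\rm cyc}}

\title{Complete classification of the stable bushes of vibrational modes
of the Lennard-Jones octahedron at low energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bushes of modes are the invariant manifolds that discrete symmetry imposes on
a nonlinear mechanical system. For the octahedron of six Lennard-Jones
particles, Chechin, Gnezdilov and Zekhtser listed 18 vibrational bushes and
concluded from numerical experiments that each has a stability domain of
finite size.

We solve the low-energy stability problem analytically. There are 21 bushes
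with nontrivial symmetry. Exactly six of them are stable, for every way of
excitation and for times exponentially long in an inverse power of the
energy. The other fifteen contain unstable motions of arbitrarily small
energy. For nine bushes such motions lie inside the previously reported
stability domains.
\end{abstract}

\section{Introduction}

If the initial state of a mechanical system is invariant under a subgroup of
its symmetry group, so is the whole motion. The modes compatible with this
subgroup form a \emph{bush}, in the terminology of Sakhnenko and
Chechin~\cite{SC,PhysD}. Group theory tells us which bushes exist. Whether a
bush survives a small violation of its symmetry depends on the forces.

Chechin, Gnezdilov and Zekhtser~\cite{CGZ} studied both questions for six
identical particles at the vertices of an octahedron, with Lennard-Jones
interaction. They listed 18 bushes. For each of them they displaced the
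particles along a ``root'' mode, released them from rest, and integrated the
equations of motion numerically. Their main conclusion was that every bush is
stable below a positive threshold amplitude.

Later work includes a method for splitting the variational equations of a
bush~\cite{CZ}, the review~\cite{BCS}, and a density functional study of
bushes in SF$_6$~\cite{SF6}. Liu~\cite{Liu} proved the existence of many
families of periodic vibrations of an octahedral molecule under a
nonresonance assumption. A bush with zero threshold is known in the
FPU-$\alpha$ chain~\cite{CRZ}. We know of no analytical treatment of the
stability of the octahedral bushes. We establish the following facts.
\begin{enumerate}
\item The complete list has 21 bushes. Those with the groups $C_{2h}$,
$C'_{2h}$ and $C_2$ must be added to the list of~\cite{CGZ}.
\item The bushes with the groups $O_h$, $D_{4h}$, $D_{3d}$, $D_{2h}$,
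$D'_{2h}$ and $C_i$ are nonlinearly stable at low energy for exponentially
long times, however they are excited.
\item Each of the other fifteen bushes, in particular every bush without a
center of inversion, has zero stability threshold.
\item For nine of these fifteen, the instability already occurs under the
excitation used in~\cite{CGZ}. The main conclusion of that paper therefore
has to be corrected.
\end{enumerate}

The general tools are known. The stability of symmetric periodic orbits was
studied through normal forms by Montaldi, Roberts and Stewart~\cite{MRS}, and
for a tetrahedral molecule in~\cite{ESZ}. Exponential estimates for resonant
normal forms are due to Giorgilli et al.~\cite{GDFGS}; see~\cite{Pan} for
the long-time stability of nonlinear normal modes. Our contribution is the
normal form of this system and the resulting classification of whole bushes.
It involves quasiperiodic as well as periodic motions, and it needs no
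nonresonance or genericity hypothesis.

The bushes are listed in Sec.~\ref{sec:bushes}, and the dynamical equations
are brought to normal form in Sec.~\ref{sec:dyn}. The stability theorem is
stated and proved in Sec.~\ref{sec:stab}. The coefficients are derived in two
appendices. The decimal numbers obtained below are rounded values of explicit
algebraic expressions; no simulation is used.

\section{Bushes of vibrational modes for the octahedral structure}
\label{sec:bushes}

\subsection{Symmetry-adapted coordinates}

Six particles of unit mass interact through $u(r)=r^{-12}-r^{-6}$. We
consider purely vibrational motions, that is, those with zero momentum and
zero angular momentum, and we identify states that differ by a rigid motion.
The equilibrium edge $a_0$ minimizes $12u(a_0)+3u(\sqrt2a_0)$, so that
$a_0^6=257/132$. We take $a_0/\sqrt2$ as the unit of length and $132/257^2$
as the unit of energy.

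Write the positions of the $i$-th pair of opposite particles as
$\pm{\bf r}_i+{\bf y}_i$, with $\sum{\bf y}_i=0$. Near equilibrium, a unique
small rotation makes the matrix $({\bf r}_1,{\bf r}_2,{\bf r}_3)$ symmetric;
this is the Eckart frame~\cite{Eck}. We put
\[
({\bf r}_1,{\bf r}_2,{\bf r}_3)=(1+a)\,{\rm Id}+
\begin{pmatrix}e_1&s_3&s_2\\ s_3&e_2&s_1\\ s_2&s_1&e_3\end{pmatrix},
\qquad e_1+e_2+e_3=0 .
\]
The $k$-th components of ${\bf y}_k,{\bf y}_{k+1},{\bf y}_{k+2}$ (indices
modulo 3) are written as $-\frac23v_k$, $\frac13v_k+w_k$, $\frac13v_k-w_k$.
The variables $a,e,s,v,w$ carry the irreducible representations (irreps)
$A_{1g},E_g,T_{2g},T_{1u},T_{2u}$, which are
$\Gamma_1,\Gamma_5,\Gamma_7,\Gamma_{10},\Gamma_8$ in~\cite{CGZ}.

The group $O_h$ acts as follows. Reversal of the $k$-th axis changes the
signs of $v_k$, $w_k$ and the two $s_i$ with $i\ne k$. An exchange of two
axes exchanges the corresponding components of $e,s,v,w$ and also multiplies
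$w$ by $-1$.

\subsection{The list of bushes}

A bush is the subspace of coordinates and momenta fixed by a subgroup of
$O_h$. There are 33 conjugacy classes of subgroups. By the above rules,
eleven of them fix the same subspace as a larger group:
\begin{gather*}
T,\,T_h,\,T_d,\,O\to O_h;\qquad D_4,\,C_{4h},\,D_{2d}\to D_{4h};\\
C_4\to C_{4v};\qquad S_4\to D'_{2d};\qquad S_6\to D_{3d};\qquad D_2\to D_{2h}.
\end{gather*}
The trivial group fixes the whole space. The other 21 classes give the
distinct bushes of Table~\ref{t:bush}. The first 18 are numbered as
in~\cite{CGZ}. The two-fold axis is a coordinate axis in $B19$ and $B21$, and
the diagonal $[1\bar10]$ in $B20$.

\begin{table}[htb]
\caption{All vibrational bushes. Each contains the mode $a$. The parameters
$p,q$ are independent in different entries, $*$ means no restriction, and
``ax'' means $(p,p,-2p)$. Case numbers refer to Table~\ref{t:unst}.}
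\label{t:bush}
\small
\[
\begin{array}{|r|l|c|c|c|c|c|l|}\hline
\mbox{N}&\mbox{Group}&e&s&v&w&\mbox{Dim.}&\mbox{At low energy}\\ \hline
1&O_h&0&0&0&0&1&\mbox{\bf stable}\\
2&D_{4h}&\mbox{ax}&0&0&0&2&\mbox{\bf stable}\\
3&D'_{2d}&\mbox{ax}&0&0&(0,0,p)&3&\mbox{unstable, case 5}\\
4&C_{4v}&\mbox{ax}&0&(0,0,p)&0&3&\mbox{unstable, case 1}\\
5&D'_{2h}&\mbox{ax}&(0,0,p)&0&0&3&\mbox{\bf stable}\\
6&C'_{2v}&\mbox{ax}&(0,0,p)&(p,-p,0)&(p,p,0)&5&\mbox{unstable, cases 2, 3}\\
7&D_3&0&(p,p,p)&0&(p,p,p)&3&\mbox{unstable, case 4}\\
8&C_{3v}&0&(p,p,p)&(p,p,p)&0&3&\mbox{unstable, case 8}\\
9&D_{3d}&0&(p,p,p)&0&0&2&\mbox{\bf stable}\\
10&D_{2h}&*&0&0&0&3&\mbox{\bf stable}\\
11&D'_2&\mbox{ax}&(0,0,p)&0&(0,0,p)&4&\mbox{unstable, case 5}\\
12&C_{2v}&*&0&(0,0,p)&(0,0,p)&5&\mbox{unstable, case 1}\\
13&C''_{2v}&\mbox{ax}&(0,0,p)&(0,0,p)&0&4&\mbox{unstable, case 1}\\
14&C'_2&\mbox{ax}&(p,p,q)&(p,-p,0)&(p,p,q)&7&\mbox{unstable, case 3}\\
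15&C_s&*&(0,0,p)&(p,q,0)&(p,q,0)&8&\mbox{unstable, case 2}\\
16&C'_s&\mbox{ax}&(p,p,q)&(p,p,q)&(p,-p,0)&7&\mbox{unstable, case 1}\\
17&C_3&0&(p,p,p)&(p,p,p)&(p,p,p)&4&\mbox{unstable, case 4}\\
18&C_i&*&*&0&0&6&\mbox{\bf stable}\\ \hline
19&C_{2h}&*&(0,0,p)&0&0&4&\mbox{unstable, case 6}\\
20&C'_{2h}&\mbox{ax}&(p,p,q)&0&0&4&\mbox{unstable, case 7}\\
21&C_2&*&(0,0,p)&(0,0,p)&(0,0,p)&6&\mbox{unstable, case 1}\\ \hline
\end{array}
\]
\end{table}

\section{Dynamical equations and their normal form}
\label{sec:dyn}

\subsection{The Lagrange function}

At zero angular momentum the exact Lagrange function is
\begin{equation}\label{L}
L=\sum_xM_x|\dot x|^2-\tfrac12{\bf J}\cdot\Theta^{-1}{\bf J}-V,\qquad
{\bf J}=2\sum_i({\bf r}_i\times\dot{\bf r}_i+{\bf y}_i\times\dot{\bf y}_i).
\end{equation}
Here $x$ runs over $a,e,s,v,w$, with $M_x=3,1,2,\frac23,2$ respectively. The
inertia tensor $\Theta$ equals $4\,{\rm Id}$ at equilibrium. Since ${\bf J}$
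is quadratic, it adds $|{\bf J}|^2/8$ to the quartic part of the Hamiltonian
and nothing to the cubic part.

If the squared length of an edge is multiplied by $1+X$, its energy becomes
$132(1+X)^{-6}-257(1+X)^{-3}=\sum f_kX^k$. For a diagonal it becomes
$\frac{33}{16}(1+X)^{-6}-\frac{257}8(1+X)^{-3}=\sum d_kX^k$. The coefficients
are
\[
\begin{array}{c|cccccc}
k&1&2&3&4&5&6\\ \hline
f_k&-21&1230&-4822&12777&-27867&53788\\
16d_k&1344&-2391&3292&-3552&2478&854
\end{array}
\]
For the diagonals, $X=m_i=|{\bf r}_i|^2-1$. For the four edges joining pairs
1 and 2, $X=h+\sigma\sigma'n+\sigma\xi_1+\sigma'\xi_2$ with
$\sigma,\sigma'=\pm1$, where
\begin{gather*}
{\bf l}={\bf y}_1-{\bf y}_2=(-v_1-w_1,\;v_2-w_2,\;2w_3),\\
h=\tfrac12(m_1+m_2+|{\bf l}|^2),\qquad n={\bf r}_1\cdot{\bf r}_2,\qquad
\xi_i={\bf r}_i\cdot{\bf l}.
\end{gather*}
The other edges follow by cyclic permutation. Put $U=n^2+\xi_1^2+\xi_2^2$.
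Summing over the signs and using $4f_1+d_1=0$, we find, up to fourth order
and with $V=0$ at equilibrium,
\begin{align}
V={}&6f_1\sum_i|{\bf y}_i|^2+\sum_i(d_2m_i^2+d_3m_i^3+d_4m_i^4)\nonumber\\
&+4\cyc\Big[f_2(h^2+U)+f_3(h^3+3hU+6n\xi_1\xi_2)\nonumber\\
&\qquad\quad+f_4\big(h^4+6h^2U+24hn\xi_1\xi_2+3U^2-2n^4-2\xi_1^4-2\xi_2^4\big)\Big].
\label{V}
\end{align}
The quadratic part is $\sum M_x\la_x|x|^2$, with the squared frequencies
$\la_x=\omega_x^2$ given by
\begin{gather}
\la_a=16f_2+4d_2=\tfrac{76329}4,\qquad \la_e=4f_2+4d_2=\tfrac{17289}4,\qquad
\la_s=8f_2=9840,\nonumber\\
\la_v=12f_2+6f_1=14634,\qquad \la_w=4f_2+6f_1=4794. \label{freq}
\end{gather}
Multiplication by the conversion factor $0.003201$ reproduces the values
in~\cite{CGZ}.

\subsection{Normal form}

We replace each coordinate $x$ and its momentum $p_x$ by the complex
amplitude $x-ip_x/(2M_x\omega_x)$, denoted by the same letter. A state is a
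point $z=(a,e,s,v,w)\in\mathbb C^{12}$, and a bush is a complex subspace. The
quadratic Hamiltonian is $H_2=\sum\omega_xI_x$, with actions
$I_x=M_x\omega_x|x|^2$. The five actions generate a torus $\mathbb T$, which
multiplies each irrep by its own phase and preserves every bush.

The frequencies~(\ref{freq}) are rational multiples of the square roots of
the distinct square-free integers $8481$, $1921$, $615$, $1626$, $4794$.
Such roots are linearly independent over $\mathbb Q$~\cite{Bes}. Schmidt's
theorem~\cite{Sch} states that any five real algebraic numbers with this
property satisfy, for every $\nu>4$,
\begin{equation}\label{dio}
|k\cdot\omega|\ge C^{-1}|k|^{-\nu},\qquad 0\ne k\in\mathbb Z^5 .
\end{equation}
Throughout, $C$ denotes positive constants independent of the energy. For
energies of order $\ep^2$ we use the scaled Hamiltonian $\ep^{-2}H(\ep z)$.

\begin{lemma}
Let $0<\gamma'<1/3$. On any fixed ball and for small $\ep$, there is an
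$O_h$-equivariant canonical transformation, $O(\ep)$-close to the identity in
$C^1$, which brings the scaled Hamiltonian to the form
\[
H_2+\ep^2K+R,\qquad K=K_4+\ep^2K_6+\ep^4K' .
\]
The functions $K_4,K_6,K'$ are invariant under $\mathbb T\times O_h$. The
first two are fixed homogeneous polynomials of degrees 4 and 6. On a fixed
complex neighborhood of the ball, $K'$ is holomorphic and uniformly bounded,
and $R$ is holomorphic and $O(\exp(-\ep^{-\gamma'}))$.
\end{lemma}

\begin{proof}
This is the usual iteration; compare~\cite{GDFGS}. Choose $\nu>4$ with
$2/(\nu+2)>\gamma'$. For a series in $z,\bar z$ let
$\|F\|_r=\sum|F_{\alpha\beta}|r^{|\alpha|+|\beta|}$. Birkhoff normalization
through degree 8 gives $H_2+Z+F$, where $Z$ is $\mathbb T$-invariant,
$\|Z\|_r=O(\ep^2)$ and $\|F\|_r=O(\ep^7)$, for any fixed $r$.

Let $\langle F\rangle$ be the average over $\mathbb T$. By~(\ref{dio}), the
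zero-mean solution of $\{H_2,\phi\}+F=\langle F\rangle$ satisfies
$\|\phi\|_{r-d}\le Cd^{-\nu}\|F\|_r$. The time-one map of $\phi$ replaces $Z$
by $Z+\langle F\rangle$ and $F$ by a remainder $F_+$. When
$d^{-\nu-2}\|F\|_r$ is small, Cauchy's estimates give
\[
\|F_+\|_{r-3d}\le Cd^{-\nu-2}(\|Z\|_r+\|F\|_r)\|F\|_r .
\]
Take $d=C_1\ep^{2/(\nu+2)}$ with $C_1$ large. Each step then halves the
remainder, and $[r/6d]$ steps can be made before the radius falls to $r/2$.
Together they change $Z$ by $O(\ep^7)$ and the coordinates by $O(\ep^5)$. All
generating functions are $O_h$-invariant.
\end{proof}

By equivariance, the transformation preserves each bush. It changes distances
by a factor $1+O(\ep)$.

\subsection{Interactions between modes}

A $\mathbb T$-invariant quartic monomial involves at most two irreps. We omit
functions of the actions alone, and the interactions $e$--$v$, $s$--$w$,
$v$--$w$, which will not be needed. Appendix~1 then gives
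\begin{align}
K_4={}&b_e|e\cdot e|^2+\sum_{x=s,v,w}\Big(b_x|x\cdot x|^2+c_x\sum_k|x_k|^4\Big)
+\sum_k|e_k|^2\big(\kappa_s|s_k|^2+\kappa_w|w_k|^2\big)\nonumber\\
&+\kappa_1N_1+\kappa_2N_2+\kappa_3N_3, \label{K4}
\end{align}
where $x\cdot x=\sum x_k^2$ and
\[
N_1=\sum_k|s_k|^2|v_k|^2,\quad N_2=\cyc\re(s_1\bar s_2)\re(v_1\bar v_2),\quad
N_3=\cyc\im(s_1\bar s_2)\im(v_1\bar v_2).
\]
In units of $10^3$, the coefficients are
\begin{equation}\label{coef}
\begin{array}{llll}
b_e=-54.68,&b_s=46.10,&b_v=-10.58,&b_w=2541.86,\\
&c_s=-316.59,&c_v=19.10,&c_w=30.27,\\
&\kappa_s=-342.87,&&\kappa_w=-373.31,\\
&\kappa_1=191.72,&\kappa_2=17.37,&\kappa_3=131.85.
\end{array}
\end{equation}

The quartic terms do not distinguish between the real directions in the
$e$-plane, so we also need one sextic term. Write
$e/|e|=e'(1,1,-2)/\sqrt6+e''(1,-1,0)/\sqrt2$, and put
$\chi_1=|e'|^2-|e''|^2$, $\chi_2+i\chi_3=2\overline{e'}e''$. The point $\chi$
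lies on the unit sphere, and $|e\cdot e|^2=|e|^4(1-\chi_3^2)$. The action of
$O_h$ is generated by the three-fold rotation about the $\chi_3$ axis and the
half-turn about the $\chi_1$ axis. Hence the invariants of degree at most 3
in $\chi$ are spanned by $1$, $\chi_3^2$ and $\re(\chi_1+i\chi_2)^3$. The
part of $K_6$ that contains only $e$ is therefore
\begin{equation}\label{K6}
|e|^6\Big[{\rm const}+{\rm const}\cdot\chi_3^2
+\frac{\delta}{36}\re(\chi_1+i\chi_2)^3\Big].
\end{equation}
Appendix~2 gives $\delta=-1.92\cdot10^6<0$.

\section{Stability of bushes of vibrational modes}
\label{sec:stab}

\subsection{Setting up the problem}

For a motion $z(t)$ of the exact system~(\ref{L}), let $D(t)$ be its distance
from a given bush, in unscaled variables. This is the total amplitude of the
modes that do not belong to the bush. We consider motions in the potential
well of the octahedron with energy at most $\ep^2$, so that $|z|\le C\ep$. A
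bush is stable if a small $D(0)$ keeps $D(t)$ much smaller than $\ep$. It is
unstable if $D(t)$ can become comparable with $\ep$. Our main result is the
following alternative.

\begin{theorem}
Fix $0<\gamma<1/3$. There are $\ep_0,C>0$ such that the following holds for
all $0<\ep<\ep_0$.

{\rm(a)} For the six bushes with the groups $O_h$, $D_{4h}$, $D_{3d}$,
$D_{2h}$, $D'_{2h}$, $C_i$, every motion of energy at most $\ep^2$ satisfies
\begin{equation}\label{main}
D(t)\le C\big(\ep D(0)\big)^{1/3}+\exp(-\ep^{-\gamma})
\qquad\mbox{for }|t|\le\exp(\ep^{-\gamma}).
\end{equation}
For $O_h$, $D_{2h}$ and $C_i$, the first term can be replaced by $CD(0)$.

{\rm(b)} Each of the other fifteen bushes contains a state $z_0$ with the
following property. For every $\eta$ with
$\exp(-\ep^{-\gamma})\le\eta\le\ep^2$, some motion of energy at most $\ep^2$
starts within distance $\eta$ of $z_0$ and reaches $D(t)\ge\ep/C$ at a time
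$0<t\le C\ep^{-2}\ln(1/\eta)$.

{\rm(c)} For $B4$, $B6$, $B7$ and $B12$--$B17$, the state $z_0$ can be taken
to be a displacement at rest that belongs to a stability interval or disc
reported in~\cite{CGZ}.
\end{theorem}

Taking $\eta=\ep^3$ in (b) shows that (\ref{main}) fails for all fifteen
bushes. In the proofs we use the scaled normal coordinates of the Lemma, with
$\gamma<\gamma'<1/3$.

\subsection{The stable bushes}

Fix $\gamma''$ between $\gamma$ and $\gamma'$, and let $\rho$ stand for any
quantity that is $O(\exp(-\ep^{-\gamma''}))$. The actions and $K$ commute
with $H_2+\ep^2K$, so they vary only by $\rho$ during the time allowed
in~(\ref{main}). Put $\Delta=D(0)/\ep$.

\medskip\noindent
\emph{The groups $O_h$, $D_{2h}$, $C_i$.} These bushes are defined by the
vanishing of whole irreps. The sum of the corresponding actions is comparable
with the squared distance from the bush. This proves the claim.

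\medskip\noindent
\emph{A Lyapunov function for $D_{3d}$ and $D'_{2h}$.} Let $z^\circ$ be
obtained from $z$ by setting to zero the irreps that are absent from the
bush. Their actions remain $O(\Delta^2)+\rho$. Since $K$ is even in each
irrep, $K(z)-K(z^\circ)=O(\Delta^2)+\rho$.

Both bushes contain at most one complex line of each irrep. Hence the bush
has a point $\pi z$ with the same actions as $z^\circ$, unique up to
$\mathbb T$, and $K(\pi z)$ is an analytic function of the actions. Define
\[
\Psi(z)=K(z^\circ)-K(\pi z).
\]
This function vanishes on the bush and is invariant under its group, so it
has no term linear in the transverse variables. Thus $\Psi=O(\Delta^2)$
initially, and
\begin{equation}\label{up}
|\Psi(z(t))|\le C\Delta^2+\rho
\end{equation}
during the whole time. Let $\mathcal U$ be the union of the bush and its
images under $O_h$. We shall prove that
\begin{equation}\label{low}
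{\rm dist}(z^\circ,\mathcal U)^6\le C\ep^{-2}|\Psi(z)| .
\end{equation}

We regard the directions $\hat e=e/|e|$ and $\hat s=s/|s|$ as points of
$\mathbb{CP}^1$ and $\mathbb{CP}^2$, and use two observations. First, by
Schur's lemma, the terms of $K$ that are quadratic in one irrep and otherwise
contain only $a$ are functions of the actions. They cancel in $\Psi$. Second,
the stabilizer of a direction, or of a pair of directions, occurring in
$\mathcal U$ fixes no nonzero tangent vector there. These points are
therefore critical for every invariant function. At distance $\theta$ from
them, an invariant function with bounded $C^2$ norm differs from its critical
value by $O(\theta^2)$. This controls all higher terms of $K$.

\medskip\noindent
\emph{The group $D_{3d}$.} Let $\theta$ be the distance of $\hat s$ from the
four directions $(\pm1,\pm1,1)$. Since $b_s>0>c_s$,
\[
-\Psi=|s|^4\Big[b_s\big(1-|\hat s\cdot\hat s|^2\big)
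+|c_s|\Big(\sum_k|\hat s_k|^4-\tfrac13\Big)+O(\ep^2\theta^2)\Big].
\]
The first two terms are nonnegative and vanish together only at $\theta=0$.
For a small deviation $p+iq$ orthogonal to $(1,1,1)$, their quadratic part is
$4b_s|q|^2+\frac43|c_s||p|^2$. Therefore $-\Psi\ge|s|^4\theta^2/C$, which
implies~(\ref{low}).

\medskip\noindent
\emph{The group $D'_{2h}$.} Let $\theta_e$, $\theta_s$ and $\theta$ be the
distances of $\hat e$, of $\hat s$ and of the pair $(\hat e,\hat s)$ from the
three positions that each takes in $\mathcal U$. Split $\Psi$ into the terms
without $s$, the terms without $e$, and the mixed terms.
By~(\ref{K4})--(\ref{K6}), these are
\begin{align*}
\Psi_e&=|e|^4\chi_3^2\big(|b_e|+O(\ep^2)\big)+\ep^2|e|^6
\Big[\tfrac{|\delta|}{36}\big(1-\re(\chi_1+i\chi_2)^3\big)+O(\ep^2\theta_e^2)\Big],\\
\Psi_s&=|s|^4\Big[|c_s|\Big(1-\sum_k|\hat s_k|^4\Big)
-b_s\big(1-|\hat s\cdot\hat s|^2\big)+O(\ep^2\theta_s^2)\Big],\\
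\Psi_{es}&=|e|^2|s|^2\Big[|\kappa_s|\sum_k|\hat s_k|^2
\big(\tfrac23-|\hat e_k|^2\big)+O(\ep^2\theta^2)\Big].
\end{align*}
On the sphere, $\re(\chi_1+i\chi_2)^3$ attains its maximum 1 only at
$\theta_e=0$, and this maximum is nondegenerate. For $\Psi_s$ we use
$|c_s|>2b_s$ and
\[
1-|\hat s\cdot\hat s|^2=4\sum_{i<j}\big(\im\hat s_i\overline{\hat s_j}\big)^2
\le2\Big(1-\sum_k|\hat s_k|^4\Big).
\]
In $\Psi_{es}$ we have $|\hat e_k|^2\le\frac23$. The sum there vanishes only
at $\theta=0$, where its quadratic part is
$\frac23\theta_e^2+\frac12\theta_s^2$. Consequently
\[
C\Psi\ge\ep^2|e|^6\theta_e^2+|s|^4\theta_s^2+|e|^2|s|^2\theta^2 .
\]
If $\theta$ is below a small fixed number, then
${\rm dist}(z^\circ,\mathcal U)\le C(|e|\theta_e+|s|\theta_s)$, and
(\ref{low}) follows. Otherwise $\min(|e|,|s|)^4\le C\Psi$. We then
obtain~(\ref{low}) by choosing the copy of the bush nearest to the larger of
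the two vectors.

\medskip\noindent
\emph{End of the proof of} (a). By~(\ref{up}) and~(\ref{low}), the motion
stays within the distance $\ell=C[\ep^{-2}(\Delta^2+\rho)]^{1/6}$ of
$\mathcal U$. Different copies of the bush meet only along the $a$ axis. The
distance of the motion from this axis is a function of the actions, so it is
nearly constant. If it is at most a large fixed multiple of $\ell$, the
motion is within $C\ell$ of every copy. Otherwise the $\ell$-neighborhoods of
the copies are disjoint along the motion, which by continuity stays near the
initial copy. Multiplying by $\ep$ gives~(\ref{main}).

Finally, $B2[D_{4h}]$ is the intersection of the subspaces $B5[D'_{2h}]$ and
$B10[D_{2h}]$, so it inherits their estimates. \qed

\subsection{The unstable bushes}

\emph{Relative equilibria.} Table~\ref{t:unst} lists eight states $z_*$. Each
lies in a subspace $\Lambda$ that is the fixed space of a subgroup of
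$\mathbb T\times O_h$ and contains at most one line of each irrep.
\begin{itemize}
\item In cases 1--5 and 8, $\Lambda$ is $B4$, $B6$, $B6$, $B7$, $B3$ and $B8$
respectively.
\item In case 6 the subgroup is generated by the inversion, the half-turn
about axis 3, and the exchange of axes 1, 2 combined with $e\to-e$.
\item In case 7 it is generated by the inversion, this exchange, and this
half-turn combined with $s\to-s$.
\end{itemize}
On $\Lambda$, the function $K$ depends only on the actions present in
$\Lambda$. At a point of $\Lambda$, put $\Omega_x=\partial K/\partial I_x$
for these actions and $\Omega_x=0$ for the others. The point is then critical
for $K-\Omega\cdot I$ on $\Lambda$, and hence, by symmetry, in the whole
space. It is an equilibrium of the normal form in a frame rotating with the
frequencies $\omega+\ep^2\Omega$.

\begin{table}[htb]
\caption{Unstable states. The listed vectors have norm 1 unless stated
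otherwise, and all other irreps vanish. The direction ${\bf u}$ is to be
normalized. It perturbs the first listed irrep in cases 1--6, and both irreps
in cases 7 and 8.}
\label{t:unst}
\small
\[
\begin{array}{|c|l|c|c|c|}\hline
\mbox{Case}&z_*&{\bf u}&P&Q\\ \hline
1&v\parallel(0,0,1)&(1,0,0)&-2c_v<0&P-4b_v>0\\
2&v\parallel(1,-1,0)&(0,0,1)&-c_v<0&P-4b_v>0\\
3&w\parallel(1,1,0)&(1,-1,0)&2c_w>0&-4b_w<0\\
4&w\parallel(1,1,1)&(1,-1,0)&\frac43c_w>0&-4b_w<0\\
5&w\parallel(0,0,1),\ e\parallel(1,1,-2)&(1,0,0)&-2c_w-\frac12\kappa_w>0&P-4b_w<0\\
6&s\parallel(0,0,1),\ e\parallel(1,-1,0),\ |e|^2=3&(1,0,0)&-2c_s+\frac32\kappa_s>0&P-4b_s<0\\ \hline
7&e\parallel(1,1,-2),\ s\parallel(1,1,0)&(1,-1,0)&\multicolumn{2}{c|}{\mbox{Eq.~(\ref{c7})}}\\
8&s\parallel v\parallel(1,1,1),\ |v|^2=4&(1,-1,0)&\multicolumn{2}{c|}{\mbox{Eq.~(\ref{c8})}}\\ \hline
\end{array}
\]
\end{table}

\medskip\noindent
\emph{Linearization at $\ep=0$.} We perturb an excited vector $x=|x|{\bf n}$
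at constant action:
\[
x=|x|\big(\sqrt{1-p^2-q^2}\;{\bf n}+(p+iq){\bf u}\big).
\]
The sum of the excited irreps is an invariant subspace. Within it, the chosen
perturbations form the $(-1)$-eigenspace of an involution that
preserves~(\ref{K4}) and fixes $z_*$. This involution changes the sign of one
component or exchanges the indices 1, 2. The perturbations therefore decouple
from all others in the linearized equations.

The quadratic part of $K_4$ has the form $p^TPp+q^TQq$. Let $\mathcal I$ be
the diagonal matrix of the actions of the perturbed irreps. The exponents
$\mu$ in the slow time $\ep^2t$ are the numbers for which $-\mu^2$ is an
eigenvalue of
\[
\mathcal M=\mathcal I^{-1}P\,\mathcal I^{-1}Q .
\]
In cases 1--6, $P$ and $Q$ are the numbers in Table~\ref{t:unst}.
By~(\ref{coef}) they have opposite signs, so there is an exponent $\mu>0$. In
case 7,
\begin{equation}\label{c7}
P=\begin{pmatrix}\kappa_s/3&\kappa_s/\sqrt3\\ \kappa_s/\sqrt3&2c_s\end{pmatrix},
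\qquad
Q=\begin{pmatrix}\kappa_s/3-4b_e&0\\0&-4b_s\end{pmatrix}.
\end{equation}
Here $\det P>0>\det Q$, so $\mathcal M$ has a negative eigenvalue, and again
there is an exponent $\mu>0$.

In case 8, the quadratic parts of $N_1,N_2,N_3$ are $|s|^2|v|^2$ times
\[
\tfrac43p_sp_v,\qquad \tfrac13p_sp_v-\tfrac12(p_s^2+q_s^2+p_v^2+q_v^2),\qquad q_sq_v .
\]
Hence $\mathcal I={\rm diag}(2\omega_s,\frac83\omega_v)$ and
\begin{equation}\label{c8}
P=\begin{pmatrix}\frac43c_s-2\kappa_2&\frac23(4\kappa_1+\kappa_2)\\[2pt]
\frac23(4\kappa_1+\kappa_2)&\frac{64}3c_v-2\kappa_2\end{pmatrix},\quad
Q=\begin{pmatrix}-4b_s-2\kappa_2&2\kappa_3\\ 2\kappa_3&-64b_v-2\kappa_2\end{pmatrix}.
\end{equation}
This gives ${\rm tr}\,\mathcal M=9.15\cdot10^6$ and
$\det\mathcal M=2.28\cdot10^{13}$, so
$({\rm tr}\,\mathcal M)^2<4\det\mathcal M$. The eigenvalues of $\mathcal M$
are not real, and there is an exponent with $\re\mu>0$.

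Table~\ref{t:bush} assigns a case to each of the fifteen bushes. In every
instance the bush contains $z_*$ and meets the space of the chosen
perturbations only at zero. Thus the unstable subspace at $z_*$ is not
contained in the bush.

\medskip\noindent
\emph{Proof of} (b). Since $K_4$ is homogeneous, we may rescale $z_*$ so that
$H_2(z_*)=\frac12$. Take any point $z_\ep=z_*+O(\ep)$ of $\Lambda$. In its
rotating frame and in slow time, $z_\ep$ is an equilibrium of a vector field
that converges in $C^2$, as $\ep\to0$, to the field just linearized.

Choose $\mu_1>0$ below all positive real parts of the exponents of the limit
field. By the strong unstable manifold theorem~\cite{HPS}, the exponents with
$\re\mu>\mu_1$ correspond to a local invariant manifold through $z_\ep$. It
depends continuously on the field, and in backward time it contracts to
$z_\ep$ at least at the rate $\mu_1$. Its size and the constants are uniform
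for small $\ep$.

At $\ep=0$ this manifold is not contained in the bush. For all small $\ep$ it
therefore has a point with $H_2<\frac34$ at distance at least $2/C$ from the
bush. Follow this point backward until it is within $\eta/(2\ep)$ of $z_\ep$.
This takes a time at most $C\ep^{-2}\ln(1/\eta)$. Start the exact motion at
the point reached.

In the rotating frame, the normal form has Lipschitz constant $O(\ep^2)$ in
the time $t$. By Gronwall's inequality, the remainder $R$ displaces the
trajectory by at most $C\ep^{-2}\eta^{-C}\exp(-\ep^{-\gamma'})$. This tends
to zero, because $\eta\ge\exp(-\ep^{-\gamma})$ and $\gamma<\gamma'$.
Returning to the original variables proves (b), with $z_0$ the image of
$z_\ep$.

\medskip\noindent
\emph{Proof of} (c). In cases 1--4, let $z_0=\ep z_*$ in the original
variables. This is a displacement at rest along a root mode of $B4$, $B6$ or
$B7$. The transformation of the Lemma preserves these bushes, so in normal
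coordinates $z_0$ is a point $z_*+O(\ep)$ of $\Lambda$. The preceding
argument applies to it. For each of $B12$--$B17$, the displacement assigned
in Table~\ref{t:bush} belongs to the two-parameter family of root modes used
in~\cite{CGZ}; for $B15$ this is the $\Gamma_{10}$ family. Its amplitude
tends to zero with $\ep$. \qed

\subsection{Comparison with the numerical thresholds}

In cases 1--4 the leading growth rate is $|x|^2\sqrt{-PQ}/(M_x\omega_x)$,
where $|x|$ is the unscaled amplitude. In the units of~\cite{CGZ}, and in
terms of the root amplitude $\mu_0$ used there, this gives
\[
\begin{array}{l|cccc}
\mbox{Bush and root mode}&B4&B6,\ \Gamma_{10}&B6,\ \Gamma_8&B7\\ \hline
\mbox{Growth rate}&10.6\,\mu_0^2&35.5\,\mu_0^2&257\,\mu_0^2&314\,\mu_0^2\\
\mbox{Threshold reported in \cite{CGZ}}&0.003&0.002&0.001&0.002
\end{array}
\]
At the reported thresholds the rates are of order $10^{-4}$ to $10^{-3}$. A
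run of finite length can miss so slow a growth, and this is probably the
origin of those values.

The other four root modes from three-dimensional irreps among $B1$--$B9$
belong to $B3$, $B5$, $B8$ and $B9$. When such a mode is excited alone, the
formulas of cases 1 and 4 give $PQ>0$. Their reported thresholds, $0.025$ to
$0.078$, are indeed an order of magnitude larger. The unstable states that we
found in $B3$, $B8$ and $B11$ have a secondary mode as large as the root
mode, and such excitations were not tested in~\cite{CGZ}.

\section{Summary}

The Lennard-Jones octahedron has 21 vibrational bushes with nontrivial
symmetry. At low energy, a bush is stable if and only if its group contains
the inversion and is neither $C_{2h}$ nor $C'_{2h}$. The six stable bushes
confine all nearby motions for times $\exp(\ep^{-\gamma})$, for any
$\gamma<1/3$, where $\ep^2$ is the energy. In the other fifteen, the symmetry
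can break at arbitrarily small energy, in a time of order $\ep^{-2}$ times
the logarithm of the inverse perturbation.

These results concern the structure without a central particle, at zero
angular momentum. We have not estimated $\ep_0$, and we make no claim of
stability for infinite time.

\section*{Appendix 1. The quartic coefficients}

We use the standard formula of second-order averaging. Let $V_3,V_4$ be the
cubic and quartic parts of $V$, and substitute the harmonic motions
$\re(xe^{i\omega_xt})$. Let $F_{y,\Omega}$ be the component of frequency
$\Omega\ge0$ of the gradient of $V_3$ with respect to the irrep $y$. For
$y=e$ the gradient is projected on the plane $\sum e_k=0$. Then
\begin{equation}\label{avg}
K_4=\Big\langle V_4+\tfrac18|{\bf J}|^2\Big\rangle
-\sum_{y,\Omega}\frac{\langle|F_{y,\Omega}|^2\rangle}{4M_y(\la_y-\Omega^2)} .
\end{equation}

\emph{Expansion of the Lagrange function.} In this paragraph the variables
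are real. Apart from a multiple of $a^3$, Eq.~(\ref{V}) gives
\begin{align*}
V_3={}&a\sum_{x=e,s,v,w}A_x|x|^2+g_3\sum_ke_k^3
+\sum_{x=s,v,w}E_x\sum_ke_kx_k^2+T_ss_1s_2s_3\\
&+\cyc\big[T_vs_3v_1v_2+T_ws_3w_1w_2+2E_wv_1w_1(e_2-e_3)
+A_vw_3(s_1v_2-s_2v_1)\big].
\end{align*}
For a single irrep $x=s,v,w$ we have $V_4=\alpha_x|x|^4+\beta_x\sum x_k^4$
and ${\bf J}=j_x\,x\times\dot x$. The coefficients are
\[
\begin{array}{c|c|c|c}
&s&v&w\\ \hline
A_x&64f_2+96f_3+8d_2&32f_2+48f_3&64f_2+48f_3\\
E_x&-20f_2-48f_3-4d_2&20f_2+12f_3&4f_2+12f_3\\
T_x&48f_2&-16f_2-48f_3&-16f_2+48f_3\\
\alpha_x&7f_2+24f_3+d_2&f_2+6f_3+12f_4&9f_2+30f_3+12f_4\\
\beta_x&-f_2+24f_3+64f_4+d_2&f_2+6f_3-4f_4&9f_2-18f_3-4f_4\\
j_x&-2&-2/3&-2
\end{array}
\]
For $e$ alone, ${\bf J}=0$ and $V_4=\alpha_e|e|^4$, with
\begin{align*}
A_e&=24f_2+24f_3+12d_2+24d_3=-83063.25,\\
g_3&=4f_2-4f_3+4d_2+8d_3=25256.25,\\
\alpha_e&=\tfrac32f_2+3f_3+2f_4+\tfrac12d_2+6d_3+8d_4=12316.78125 .
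\end{align*}
Up to products $|x|^2|x'|^2$, the biquadratic terms of $V_4$ that we need are
\[
\sum_k\big(G_se_k^2s_k^2+G_we_k^2w_k^2+G_1s_k^2v_k^2\big)+G_2\cyc s_1s_2v_1v_2,
\]
where
\begin{align*}
G_s&=2f_2+30f_3+96f_4-2d_2-12d_3,& G_w&=2f_2+48f_3-24f_4,\\
G_1&=-6f_2-78f_3-96f_4,& G_2&=-24f_3 .
\end{align*}
The mixed terms of $J_3$ are $2[(e_1-e_2)\dot s_3-s_3(\dot e_1-\dot e_2)]$
and terms bilinear in $v,w$, which we do not need.

\medskip
\emph{One irrep.} For a complex amplitude $x$ put $X=|x|^4$,
$Y=|x\cdot x|^2$, $Z=\sum|x_k|^4$. The quadratic forces have components at
$\Omega=0$ and $\Omega=2\omega_x$, with the following mean squares:
\[
\begin{array}{l|cc}
&\Omega=0&\Omega=2\omega_x\\ \hline
\sum x_k^2&X/4&Y/8\\
\mbox{traceless part of }(x_1^2,x_2^2,x_3^2)&(Z-X/3)/4&(Z-Y/3)/8\\
(x_2x_3,x_3x_1,x_1x_2)&(X+Y-2Z)/16&(X-Z)/16
\end{array}
\]
Also $|x\times\dot x|^2=\la_x(X-Y)/4$. Eq.~(\ref{avg}) now yields
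\begin{align*}
b_x&=\frac{\alpha_x}8-\frac{j_x^2\la_x}{32}-\frac{A_x^2}{96(\la_a-4\la_x)}
+\frac{E_x^2}{96(\la_e-4\la_x)}-\frac{T_x^2}{128\la_s},\\
c_x&=\frac{3\beta_x}8-\frac{E_x^2}{16\la_e}-\frac{E_x^2}{32(\la_e-4\la_x)}
+\frac{T_x^2}{64\la_s}+\frac{T_x^2}{128(\la_s-4\la_x)} .
\end{align*}
Term by term, these are
\begin{align*}
b_s&=-13408.4-1230.0+76296.4-12794.8-2767.5,\\
c_s&=262732.7-622318.5+38384.5+5535.0-922.5,\\
b_v&=15702.8-203.3+9742.7-212.6-35608.1,\\
c_v&=-29553.8-16000.0+637.8+71216.1-7195.3,\\
b_w&=2466.8-599.3+2592031.7-1965.7-50074.1,\\
c_w&=17534.3-40532.5+5897.2+100148.1-52777.3 .
\end{align*}
For $x=e$ we have $Z=X/3+Y/6$, and the force on $e$ has the coefficient
$3g_3$. Hence
\[
b_e=\frac{\alpha_e}8-\frac{A_e^2}{96(\la_a-4\la_e)}-\frac{7g_3^2}{64\la_e}
=1539.6-40078.0-16141.6 .
\]

\emph{Two irreps.} The interaction of $x$ and $x'$ comes from $V_4$, from
${\bf J}$, from the cross terms of the static forces, and from the bilinear
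forces at the frequencies $|\omega_x\pm\omega_{x'}|$. For the last of these
put
\[
R_y^\pm=\frac1{\la_y-(\omega_x+\omega_{x'})^2}\pm
\frac1{\la_y-(\omega_x-\omega_{x'})^2},
\]
where $(x,x')$ is the pair under consideration. A product $x_ix'_j$ has the
mean square $|x_i|^2|x'_j|^2/8$ at each of the two frequencies. Using
$|e_2-e_3|^2=2|e|^2-3|e_1|^2$, we obtain
\begin{align*}
\kappa_s&=\frac{G_s}4-\frac{3g_3E_s}{8\la_e}-\frac{E_s^2R_s^+}{16}
-\frac{3(\la_e+\la_s)}8\\
&=270555-454581-153538-5311,\\
\kappa_w&=\frac{G_w}4-\frac{3g_3E_w}{8\la_e}-\frac{E_w^2R_w^+}{16}
+\frac{9E_w^2R_v^+}{16}\\
&=-133911+116013-23589-331820 .
\end{align*}
For the pair $(s,v)$, the forces on $v_3$ and $w_3$ are $T_v(s_1v_2+s_2v_1)$
and $A_v(s_1v_2-s_2v_1)$. At the sum frequency we use
\[
\cyc|s_1v_2\pm s_2v_1|^2=|s|^2|v|^2-N_1\pm2(N_2+N_3).
\]
At the difference frequency $v$ is conjugated, which changes the sign of
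$N_3$. Finally, $(s\times\dot s)\cdot(v\times\dot v)=\omega_s\omega_vN_3$.
Therefore
\begin{align*}
\kappa_1&=\frac{G_1}4-\frac{E_sE_v}{8\la_e}+\frac{3T_v^2R_v^+}{64}
+\frac{A_v^2R_w^+}{64}=-214464+199570+86344+120270,\\
\kappa_2&=\frac{G_2}4-\frac{T_sT_v}{16\la_s}-\frac{3T_v^2R_v^+}{32}
+\frac{A_v^2R_w^+}{32}=28932-79416-172688+240541,\\
\kappa_3&=\frac{\omega_s\omega_v}3-\frac{3T_v^2R_v^-}{32}
+\frac{A_v^2R_w^-}{32}=4000+421187-293341 .
\end{align*}

\section*{Appendix 2. The sextic coefficient}

For $s=v=w=0$ we have ${\bf J}=0$, $m_i=(1+a+e_i)^2-1$ and
\[
V=\sum_{k\ge2}\Big[d_k\sum_im_i^k+4f_k\cyc\Big(\frac{m_1+m_2}2\Big)^k\Big].
\]
Put $S_k=\sum e_i^k$. Since $S_1=0$, we have $S_4=\frac12S_2^2$,
$S_5=\frac56S_2S_3$ and $S_6=\frac14S_2^3+\frac13S_3^2$. Count $a$ as a
quantity of second order. Through sixth order,
\[
V=3\la_aa^2+\la_eS_2+g_3S_3+A_eaS_2+\alpha_eS_2^2+g_4aS_3+g_5S_2S_3+g_6S_3^2+\cdots
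\]
The omitted terms $a^3$, $a^2S_2$, $aS_2^2$, $S_2^3$ are of sixth order and
isotropic, so they do not affect $\delta$. The new coefficients are
\begin{align*}
g_4&=4f_2+12f_3-32f_4+4d_2+48d_3+64d_4=-466737.75,\\
g_5&=\tfrac72f_3-\tfrac43f_4-\tfrac{10}3f_5+5d_3+\tfrac{80}3(d_4+d_5)=58215.75,\\
g_6&=-\tfrac16f_3+2f_4-\tfrac{10}3f_5+\tfrac43f_6+\tfrac13d_3+8d_4
+\tfrac{80}3d_5+\tfrac{64}3d_6=194526.25 .
\end{align*}
Put $e_j=2\re(\zeta e^{2\pi ij/3})$. Then $S_2=6|\zeta|^2$,
$S_3=6\re\zeta^3$ and $L=6|\dot\zeta|^2+3\dot a^2-V$.

We determine $\delta$ from a canonical invariant: the energy of a family of
periodic orbits as a function of its action $I$. This energy is the critical
value of $\omega I-\langle L\rangle$ with respect to the loop and its
frequency $\omega$. Only finitely many Taylor coefficients are compared, so
formal series suffice.

Take loops that are even in $\tau=\omega t$, and let the first harmonic of
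$\zeta$ be $\zeta_1=re^{i\vartheta}\cos\tau$. Eliminate $a$ and the other
harmonics order by order. The resulting function $-\langle L\rangle/6$ is
even and $\pi/3$-periodic in $\vartheta$. It therefore first depends on
$\vartheta$ through a term $\delta_0r^6\cos6\vartheta$, where $\delta_0$ is
evaluated at $\omega=\omega_e$. The values $\vartheta=0$ and $\pi/6$ give two
families of periodic orbits. At equal action, their energies differ by
$12\delta_0r^6+O(r^8)$. In the normal form these families have $\chi_3=0$,
$\re(\chi_1+i\chi_2)^3=\pm1$ and $|e|^2=6r^2+O(r^4)$. Comparison
with~(\ref{K6}) shows that $\delta=\delta_0$.

The second-order correction to $\zeta$ is
\[
\zeta_2=-kr^2e^{-2i\vartheta}\varphi,\qquad \varphi=3-\cos2\tau,\qquad
k=\frac{g_3}{4\la_e}=1.460828 .
\]
The second-order correction to $a$ is independent of $\vartheta$. Substitute
these corrections in $V/6$, and use
\[
\langle\cos^6\tau\rangle=\tfrac5{16},\qquad
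\langle\varphi\cos^4\tau\rangle=\tfrac78,\qquad
\langle\varphi^2\cos^2\tau\rangle=\tfrac{13}4,\qquad
\langle\varphi^3\rangle=\tfrac{63}2 .
\]
This gives the first four terms of~(\ref{delta}) below.

It remains to eliminate the third-order corrections. Each contributes a
quadratic form in the corresponding force. The third-order force on $\zeta$
is proportional to $e^{i\vartheta}$, so its contribution does not depend on
$\vartheta$. The third-order part of $\partial(V/6)/\partial a$ is
\[
2A_e\re(\bar\zeta_1\zeta_2)+g_4\re\zeta_1^3
=r^3\cos3\vartheta\,\Big[\big(\tfrac34g_4-5A_ek\big)\cos\tau
+\big(\tfrac14g_4+A_ek\big)\cos3\tau\Big].
\]
A harmonic $F\cos n\tau$ of this force contributes
$-F^2/[4(\la_a-n^2\la_e)]$. Altogether,
\begin{align}
\delta={}&\frac{15}{16}g_6-\frac{21}4g_5k+39\alpha_ek^2-\frac{63}2g_3k^3
-\frac{(\frac34g_4-5A_ek)^2}{8(\la_a-\la_e)}
-\frac{(\frac14g_4+A_ek)^2}{8(\la_a-9\la_e)}\label{delta}\\
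={}&(182.4-446.5+1025.1-2480.1-557.8+357.4)\cdot10^3=-1.92\cdot10^6 .\nonumber
\end{align}

\end{document}
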